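\documentclass[12pt]{article}
\usepackage{amsmath,slashed}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ep}{\epsilon}
\newcommand{\F}{\mathcal F}
\begin{document}

\title{Singlet Spin Structure Function to All Orders\\ in Large-$n_f$ QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The flavor singlet coefficient function of $g_1$ is known to three loops. We calculate its leading term in the number of flavors $n_f$ at every loop order and for every odd moment, together with the pure singlet and quark-to-gluon evolution kernels. The first moment gives the Ellis--Jaffe series at order $1/n_f$ in closed form. It reproduces the leading-$n_f$ parts of the three known coefficients and determines those of all higher ones, beginning with $\left(\frac{1351}{11664}+\frac{13}{162}\zeta_3+\frac{5}{18}\zeta_5\right)n_f^3(\alpha_s/\pi)^4$.
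\end{abstract}

\section{Introduction}

Perturbative QCD relates the moments of the polarized structure function $g_1$ to nucleon matrix elements of local operators. Since the EMC measurement \cite{emc} the flavor singlet channel has been of special interest, because its first moment determines the singlet axial charge. Kodaira's review \cite{kod} explains this relation and displays the singlet correction of order $\alpha_s$ \cite{kod80}.

That correction is now known to order $\alpha_s^3$ \cite{lar94,lrv}, one order less than the Bjorken sum rule \cite{bck}. The anomalous dimension of the singlet axial current is known to five loops \cite{cc}. For general moments, the polarized kernels \cite{mvv,bmss1} and coefficient functions \cite{bmss2} are known to three loops.

Results to all orders exist at large $n_f$. They include the Bjorken sum rule \cite{bk} and the non-singlet part of $g_1$ \cite{ns}. In the singlet channel, Gracey and Bennett \cite{gra,bg} obtained the eigenvalues of the mixing matrix and the anomalous dimension of the axial current. Their method gives neither the separate entries of that matrix nor the coefficient functions. The work closest to ours is that of Stein, Maul, Mankiewicz and Sch\"afer \cite{smms} and of Smye \cite{smye}. They used the pure singlet graphs with two dressed gluons, which we also use, to model power corrections.

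Our aim is to sum and renormalize the leading-twist series generated by these graphs. The results are Eq.~(\ref{P}) for the kernels, Eqs.~(\ref{M}) and (\ref{main}) for the coefficient function, and Eq.~(\ref{EJ}) for the Ellis--Jaffe sum rule. To our knowledge, the terms beyond three loops are new for the coefficient function, and for the separate kernels with $n\ge3$.

In Sec.~2 we calculate the spin structure functions of a virtual gluon. In Sec.~3 we evaluate both sides of the operator product expansion (OPE) on a quark and extract the coefficient function. Sec.~4 contains the comparison with known results and the new coefficients. In Sec.~5 we state what remains open.

\section{The structure functions of a virtual gluon}

Consider the forward scattering of a photon of momentum $q$ and a gluon of momentum $k$ through one massless quark loop. This box amplitude is classical \cite{bgms,bsu}. We derive it in a form which can be integrated over the gluon virtuality. Put
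\[
q^2=-Q^2,\quad k^2=-K^2,\quad \nu=q\cdot k,\quad X=\nu^2-Q^2K^2,\quad s=(q+k)^2 .
\]
By current conservation, the part antisymmetric in the photon indices $\mu\nu$ and in the gluon indices $\alpha\beta$ is
\be
\Pi^A_{\mu\nu;\alpha\beta}=-\varepsilon_{\mu\nu q\rho}\,\varepsilon_{\alpha\beta k\sigma}\,(A\,g^{\rho\sigma}+B\,k^\rho q^\sigma).
\label{Pi}
\ee
Here $A$ is even and $B$ is odd in $\nu$. They follow from the contractions
\[
g^{\mu\alpha}g^{\nu\beta}\Pi^A_{\mu\nu;\alpha\beta}=2(3\nu A+XB),\qquad
g^{\mu\alpha}k^\nu q^\beta\Pi^A_{\mu\nu;\alpha\beta}=2XA .
\]
Removing the two $\varepsilon$ tensors from Eq.~(\ref{Pi}) requires only a division by $Q^2K^2$, so $A$ and $B$ have no poles at $X=0$. They are analytic in $\nu$ apart from the real cuts $|\nu|\ge(Q^2+K^2)/2$. We use the standard fact that the helicity amplitudes of the box, here $\nu A+XB$ and $QKA$, grow at most logarithmically with $\nu$. Hence $A+\nu B$ and $B$ are $O(1/\nu)$ up to logarithms.

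Up to a constant, the absorptive part is the average over the directions of the quark pair $p_1+p_2=q+k$ of
\[
-{\rm Tr}\left[\slashed p_1\Gamma_{\mu\alpha}\slashed p_2\bar\Gamma_{\nu\beta}\right],\qquad
\Gamma_{\mu\alpha}=\frac{\gamma_\mu(\slashed p_1-\slashed q)\gamma_\alpha}{\hat t}+\frac{\gamma_\alpha(\slashed p_1-\slashed k)\gamma_\mu}{\hat u},
\]
where $\hat t=(p_1-q)^2$, $\hat u=(p_1-k)^2$ and $\hat t+\hat u=-2\nu$. Write $Y_j=\hat t^{-j}+\hat u^{-j}$. The traces give
\begin{align*}
3\nu A+XB&\;\to\;4-4(s-\nu)Y_1+2Q^2K^2Y_2,\\
XA&\;\to\;\left[2\nu+Q^2K^2(Y_1+sY_2)\right]+\left[2(s-\nu)+Q^2K^2\frac{2s-\nu}{\nu}Y_1\right].
\end{align*}
The last bracket is the interference of the two graphs, which vanishes in the first line.

Now introduce
\[
c=\frac{\nu}{QK}=\cosh\eta,\qquad y=\ln\frac QK,\qquad c_0=\cosh y,\qquad h(c)=\frac{\eta}{\sinh\eta}.
\]
Then $s=2QK(c-c_0)$, and the angular averages are $\langle Y_1\rangle=-2h/(QK)$ and $\langle Y_2\rangle=2/(QK)^2$. The two lines above become $8[1+(c-2c_0)h]$ and $8QK(c-c_0)(1-h/c)$. Using $(c^2-1)h'=1-ch$ and $(c^2-1)h''=-h-3ch'$, we find, with a common constant dropped,
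\be
{\rm Im}\,A=\frac{c-c_0}{QK}\left(h'+\frac hc\right),\qquad
{\rm Im}\,B=\frac1{Q^2K^2}\,\frac{\partial}{\partial c}\left[(c-c_0)h'\right].
\label{ImAB}
\ee
These expressions hold for any ratio $K/Q$.

\section{The perturbative QCD at large $n_f$}

We first identify the graphs which contribute. We then calculate the operator matrix elements and the current correlation function with the same infrared regulator, and compare them.

\subsection{The leading graphs}

For odd $n$, the singlet part of the moment sum rule is
\[
\int_0^1dx\,x^{n-1}g_1\Big|_{\rm singlet}=\frac{\langle e^2\rangle}{2}\left[E_S^n\Delta_n^0+E_G^n\Delta_n^G\right],\qquad E_S^n=E_{NS}^n+E_{PS}^n .
\]
Here $\langle e^2\rangle$ is the mean squared quark charge, and $\Delta^0_n$, $\Delta^G_n$ are the matrix elements of the twist-2 quark and gluon operators $R_q$, $R_G$. They evolve as $d\Delta/d\ln\mu^2=P\Delta$, with $P_{qq}=P_{NS}+P_{PS}$.

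We take massless quarks, $d=4-2\ep$ and $\mu=Q$. We use Larin's definition of $\gamma_5$ \cite{lar93} with $\overline{\rm MS}$ subtraction and no further finite renormalization. Define
\[
a=\frac{\alpha_s}{4\pi},\qquad \beta_0=-\frac43T_Fn_f,\qquad b=\beta_0a ,
\]
\[
p_n=\frac{n-1}{n(n+1)},\qquad r_n=\frac{n+2}{n(n+1)},\qquad \rho_n=\frac{2C_Fr_n}{\beta_0}.
\]
The one-loop kernels \cite{ar} are $P_{qg}=-3p_nb$ and $P_{gq}=\rho_nb$. We work to order $1/n_f$ at fixed $b$. All functions of $b$ are understood as formal power series.

Sum the quark bubbles into the gluon propagators, and absorb the coupling into them, so that each counts as $1/n_f$. Regard the open quark line, each remaining quark or ghost loop, and each gluon self-coupling as a node. Quark loops and self-couplings count as $n_f$, and the other nodes as $1$. A graph with $j$ independent cycles is then at most of order $n_f^{-j}$.

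Color conservation forbids a gluon line whose removal disconnects the graph. At order $1/n_f$ the graph is therefore a single cycle, and each node has two gluon legs. A loop with two gluons and one photon vanishes by Furry's theorem. So the only pure singlet graph is the box of Sec.~2, joined to the quark line by two dressed gluons. For the matrix elements, the box is replaced by a triangle or by the vertex of $R_G$.

Both gluons carry the same momentum $k$. Each turns the bare coupling $b_0$ into $b_K$, where
\be
\frac1{b_K}=\frac1{b_0}-\frac{D\,z}{\ep},\quad \frac1{b_0}=\frac1b+\frac1\ep,\quad
z=\Big(\frac{\mu^2}{K^2}\Big)^{\ep},\quad
D=\frac{6e^{\gamma_E\ep}\Gamma(1+\ep)\Gamma(2-\ep)^2}{\Gamma(4-2\ep)} .
\label{bK}
\ee
For $\ep\to0$ we have $b_K=b/(1+bL)$ with $L=\ln(K^2/Q^2)-5/3$. We regulate the infrared region by restricting the Euclidean gluon propagator to $K>\lambda$. This respects the Ward identities, since the gluon is effectively abelian at this order.

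For an external quark with $p^2=0$, let $\omega_{\alpha\beta\sigma}=\bar u\gamma_{[\alpha}\gamma_\beta\gamma_{\sigma]}u$. The Dirac equation gives $p^\alpha\omega_{\alpha\beta\sigma}=0$ and $p\wedge\omega=0$. The spin dependent part of the quark line is proportional to
\be
\omega_{\alpha\beta k}\left[\frac1{(p-k)^2}+\frac1{(p+k)^2}\right]
=2\,\omega_{\alpha\beta k}\sum_{n\ {\rm odd}}\frac{(2p\cdot k)^{n-1}}{(k^2)^n}.
\label{line}
\ee

\subsection{The composite operators}

Contract the operators with a null vector $\xi$, and put $\Omega_{\alpha\beta\sigma}=\varepsilon_{\xi\alpha\beta\sigma}$. Then $\xi^\alpha\Omega_{\alpha\beta\sigma}=0$ and $\xi\wedge\Omega=0$. The two-gluon vertex of $R_G$ is $\Omega_{\alpha\beta k}(\xi\cdot k)^{n-1}$.

We contract this vertex with Eq.~(\ref{line}) and average over the directions of $k$. Relative to the tree structure $(\Omega\cdot\omega)(\xi\cdot p)^{n-1}$, pairing the $k$ in $\Omega$ with the $k$ in $\omega$ gives $3(n-1)!$. The other pairings give $(n-1)(n-1)!$. Together with the volume of the sphere, the result is proportional to $(n+2)(n-1)!/\Gamma(n+d/2)$. This equals $r_n$ in four dimensions. Normalizing to the one-loop kernel, the bare matrix element is
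\be
\langle b_0R_G\rangle=\rho_nN_n\int_{\lambda^2}^\infty\frac{dK^2}{K^2}\,z\,b_K^2,\qquad
N_n=\frac{e^{\gamma_E\ep}\,\Gamma(n+2)}{\Gamma(n+2-\ep)} .
\label{RG}
\ee

Next we need $R_q$ between off-shell gluons with polarizations $e,e'$. Graphs with a gluon at the operator vertex vanish, because the loop momentum in $\Omega$ can only become $k$ or $\xi$. The Euclidean triangle has denominator $l^4(l-k)^2$, and its numerator is $(\xi\cdot l)^{n-1}$ times
\[
l^2\,\Omega_{ee'k}+\left[(l-k)^2-K^2\right]\Omega_{ee'l}-2\left[(l\cdot e)\Omega_{le'k}-(l\cdot e')\Omega_{lek}\right].
\]
Introduce a Feynman parameter $x$. The three terms give $1$, $-\ep$ and $-2(1-x)$, each multiplied by $\Gamma(\ep)\,x^{n-1}[x(1-x)K^2]^{-\ep}$ and by the vertex of $R_G$. The triangle is therefore that vertex times $-3b_0zT_n/\ep$, where
\begin{align}
T_n&=e^{\gamma_E\ep}\Gamma(1+\ep)\int_0^1dx\,\frac{x^{n-1}(2x-1-\ep)}{[x(1-x)]^{\ep}}\nonumber\\
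&=e^{\gamma_E\ep}(n-1-2\ep)\frac{\Gamma(1+\ep)\Gamma(2-\ep)\Gamma(n-\ep)}{\Gamma(n+2-2\ep)} .
\label{T}
\end{align}
The $n$-independent constant is fixed by $P_{qg}$.

Only the ratios $N_n/D=f_n(-\ep)$ and $T_n/D=t_n(-\ep)$ will appear:
\be
\begin{aligned}
f_n(b)&=\frac{\Gamma(n+2)\,\Gamma(4+2b)}{6\,\Gamma(n+2+b)\,\Gamma(2+b)^2\,\Gamma(1-b)},\\[1mm]
t_n(b)&=\frac{(n-1+2b)\,\Gamma(n+b)\,\Gamma(4+2b)}{6\,\Gamma(2+b)\,\Gamma(n+2+2b)} .
\end{aligned}
\label{ft}
\ee
Note that $f_n(0)=1$ and $t_n(0)=p_n$.

Equation (\ref{bK}) gives $Dz\,b_K^2\,d\ln K^2=-db_K$ and $Dz/\ep=1/b_0-1/b_K$. With $b_K$ as the integration variable we get
\begin{align*}
\langle b_0R_G\rangle&=\rho_nf_n(-\ep)\,(b_\lambda-b_0),\\
\langle R_q\rangle_{PS}&=-3\rho_nf_n(-\ep)\,t_n(-\ep)\left[\frac{b_\lambda}{b_0}-1-\ln\frac{b_\lambda}{b_0}\right].
\end{align*}
The renormalization constants of order $n_f^0$ are $Z_{gg}=b_0/b$ and $Z_{qg}=3p_nb_0/\ep$. Put $\ell=b_\lambda/b-1-\ln(b_\lambda/b)$, which is finite for $\ep\to0$. With $f_n$ and $t_n$ evaluated at $-\ep$,
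\begin{align*}
\langle Z_{gg}R_G\rangle&=\rho_nf_n\left[\frac{b_\lambda}{b}-1+\frac{b}{\ep+b}\right],\\
\langle R_q+Z_{qg}R_G\rangle_{PS}&=-3\rho_nf_n\left[t_n\ell+b_\lambda\frac{t_n-p_n}{\ep}-t_n\ln\Big(1+\frac b\ep\Big)+\frac{p_nb}{\ep+b}\right].
\end{align*}
The remaining poles do not depend on $\lambda$ and are removed by $Z_{gq}$ and $Z_{PS}$.

We extract them as is usual at large $n_f$ \cite{pp}. For any $H$ regular at the origin, multiplying the series gives
\begin{align*}
H(-\ep)\,\frac{b}{\ep+b}&=\cdots+\frac{bH(b)}{\ep}-\left[H(b)-H(0)\right]+O(\ep),\\
H(-\ep)\ln\Big(1+\frac b\ep\Big)&=\cdots+\frac1\ep\int_0^bdv\,H(v)-\int_0^b\frac{dv}{v}\left[H(v)-H(0)\right]+O(\ep),
\end{align*}
where the dots denote higher poles. A kernel is $-b\,\partial/\partial b$ of the coefficient of $1/\ep$ in the corresponding $Z$. Therefore, to all orders in $b$,
\be
P_{gq}=\rho_n\,b\,\frac{d}{db}\left[bf_n(b)\right],\qquad
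P_{PS}=3\rho_n\,b\,f_n(b)\,t_n(b)-3p_nP_{gq}.
\label{P}
\ee
The renormalized matrix elements are
\be
\begin{aligned}
\Delta_n^G&=\rho_n\left[b_\lambda/b-f_n(b)\right],\\
\Delta_{n,PS}^0&=-3\rho_n\Big\{p_n\ell-t_n'(0)\,b_\lambda-p_n\left[f_n(b)-1\right]+\int_0^b\frac{dv}{v}\left[f_n(v)t_n(v)-p_n\right]\Big\}.
\end{aligned}
\label{OME}
\ee

\subsection{The current correlation function}

With the cutoff $\lambda$, the pure singlet Compton amplitude is finite and can be calculated in four dimensions. There $\omega_{\alpha\beta k}\propto\varepsilon_{\alpha\beta kp}$. The $n$-th term of Eq.~(\ref{line}) supplies to the index $\sigma$ in Eq.~(\ref{Pi}) the gradient of $(p\cdot\hat k)^n$ on the sphere of directions $\hat k$. Since $p^2=0$, this is the gradient of a spherical harmonic. By covariance, the angular integral gives a multiple of the same gradient at $\hat q$.

To find the multiple, we sum over all harmonics of degree $n$. This contracts $A\delta_{\rho\sigma}+QKB\,\hat k_\rho\hat q_\sigma$ with $\nabla^{\hat q}_\rho\nabla^{\hat k}_\sigma U_n(c)$, where $c=\hat q\cdot\hat k$ and $U_n$ is the Chebyshev polynomial of the second kind. Put $m=n+1$ and $N=n(n+2)$. Using $(1-c^2)U_n''=3cU_n'-NU_n$, the multiple is proportional to
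\[
\int_{-1}^1dc\,\sqrt{1-c^2}\,\Big\{A\left[2(1-c^2)U_n'+NcU_n\right]+QKB\,(1-c^2)\left[2cU_n'-NU_n\right]\Big\}.
\]
Up to a constant, the integrand is the discontinuity across $[-1,1]$ of the function obtained by $\sqrt{1-c^2}\to\sinh\eta$ and $U_n\to e^{-m\eta}/\sinh\eta$. That function is
\[
W\,(A+\nu B)-Ne^{-m\eta}QKB,\qquad W=e^{-m\eta}\left[2m\sinh\eta+(m^2+1)\cosh\eta\right].
\]
It decreases as $\nu^{-n-1}$ up to logarithms, so we can move the contour onto the two physical cuts. They contribute equally. The resulting weight is that of the Nachtmann moment \cite{nacht,bsu}.

Insert Eq.~(\ref{ImAB}) and integrate the $B$ term by parts, using
\[
W-\frac{d}{dc}\left(cW-Ne^{-m\eta}\right)=Ne^{-m\eta}(m\sinh\eta+\cosh\eta).
\]
We obtain $\phi_n(|y|)/(QK)$, where
\begin{align*}
\phi_n(y)&=\int_y^\infty d\eta\,(\cosh\eta-\cosh y)\,\chi_n(\eta),\\
\chi_n(\eta)&=e^{-m\eta}\left[N(m+\coth\eta)(1-\eta\coth\eta)+\eta\,(2m\tanh\eta+m^2+1)\right].
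\end{align*}
After restoring the powers of $K$ and $Q$, the $n$-th moment normalized to the tree graph is
\be
\mathcal T_n=-3\rho_n\int_{\lambda^2}^\infty\frac{dK^2}{K^2}\,b_K^2\,\Phi_n,\qquad
\Phi_n=-\frac{4\,e^{ny}}{(n+2)^2}\,\phi_n(|y|).
\label{Tn}
\ee
The constant in $\Phi_n$ is fixed at $K\ll Q$. There the box has the tensor structure of $R_G$, so Eq.~(\ref{RG}) applies, and $\Phi_n$ must approach the known moment \cite{ccm,bsu}
\be
\int_0^1dx\,x^{n-1}(2x-1)\Big[\ln\frac{Q^2}{x^2K^2}-2\Big]=p_n\Big[\ln\frac{Q^2}{K^2}-2\Big]+\frac4{(n+1)^2}-\frac2{n^2}.
\label{as}
\ee
The one constant chosen in Eq.~(\ref{Tn}) reproduces both the logarithm and the finite term.

We now calculate the Mellin transform. For $-n<{\rm Re}\,u<0$ and $\sigma=n+2u$,
\begin{align*}
M_n(u)&\equiv\int_0^\infty\frac{dK^2}{K^2}\Big(\frac{Q^2}{K^2}\Big)^u\Phi_n\\
&=-\frac{16}{(n+2)^2(\sigma^2-1)}\int_0^\infty dy\,\cosh(\sigma y)\,(\phi_n''-\phi_n).
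\end{align*}
We have integrated twice by parts and used $\phi_n'(0)=0$. Expanding $\coth\eta$ and $\tanh\eta$ gives $\chi_n=\sum_{j\ge0}(v_j+w_j\eta)e^{-(m+2j)\eta}$, with
\begin{align*}
v_0&=n(n+2)^2,& w_0&=-(n-1)(n+2)^2,\\
v_j&=2N,& w_j&=-2N(m+2j)+4m(-1)^j\qquad(j\ge1).
\end{align*}
A term $e^{-r\eta}$ in $\chi_n$ contributes
\[
\frac{e^{-(r-1)y}}{2r(r-1)}-\frac{e^{-(r+1)y}}{2r(r+1)}
\]
to $\phi_n$, and a factor $\eta$ acts as $-\partial/\partial r$. So $\phi_n''-\phi_n=\sum_j(\bar v_j+\bar w_jy)e^{-Jy}$ with $J=n+2j$, $v_{-1}=w_{-1}=0$ and
\[
\bar v_j=\frac{(J-1)v_j-(J+1)v_{j-1}}{2J}-\frac{w_j+w_{j-1}}{2J^2},\qquad
\bar w_j=\frac{(J-1)w_j-(J+1)w_{j-1}}{2J}.
\]
For $j\ge2$ these reduce to $\bar v_j=0$ and $\bar w_j=4m(-1)^j$. The remaining coefficients are
\begin{align*}
\bar v_0&=\frac{(n-1)(n+2)^2(n^2+1)}{2n^2},&\bar w_0&=-\frac{(n-1)^2(n+2)^2}{2n},\\
\bar v_1&=-\frac{n^2(n+3)(n^2+4n+5)}{2(n+2)^2},&\bar w_1&=-4m-\frac{n^2(n+3)^2}{2(n+2)} .
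\end{align*}
The integrated series converges absolutely. With $V_i(j)=(j-u)^{-i}+(j+n+u)^{-i}$ we arrive at
\begin{align}
\left[(n+2u)^2-1\right]M_n(u)={}&\frac{8(n+1)}{(n+2)^2}\sum_{j=1}^\infty(-1)^{j+1}V_2(j)\nonumber\\
&+\frac{(n-1)^2}{n}V_2(0)-\frac{2(n-1)(n^2+1)}{n^2}V_1(0)\label{M}\\
&+\frac{n^2(n+3)^2}{(n+2)^3}V_2(1)+\frac{2n^2(n+3)(n^2+4n+5)}{(n+2)^4}V_1(1).\nonumber
\end{align}

\subsection{The coefficient functions}

Define
\[
\F_n(u)=e^{5u/3}u^2M_n(u)=\int_{-\infty}^\infty dL\,e^{-uL}\,\frac{d^2\Phi_n}{dL^2}.
\]
The integral converges for $-n<{\rm Re}\,u<1$. The pole of $M_n$ at $u=0$ shows that $\Phi_n\to-p_nL-\F_n'(0)$ for small $K$.

In Eq.~(\ref{Tn}), $b_K^2$ is the second derivative with respect to $L$ of
\[
bL-\ln(1+bL)=\sum_{k\ge2}\frac{(-bL)^k}{k}.
\]
Integrating twice by parts and dropping powers of $\lambda^2/Q^2$, we get
\be
\mathcal T_n=-3\rho_n\Big\{p_n\ell-\F_n'(0)\,b_\lambda+\sum_{k\ge1}\frac{b^k}{k}\F_n^{(k)}(0)\Big\}.
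\label{Tfin}
\ee
The gluon coefficient is needed only at order $n_f^0$. It is the box, Eq.~(\ref{as}), minus the renormalized triangle, Eq.~(\ref{T}):
\[
E_G^n=-3b\,c_n,\qquad c_n=t_n'(0)-\F_n'(0).
\]

The OPE requires $\mathcal T_n=E_{PS}^n+\Delta^0_{n,PS}+E_G^n\Delta_n^G$. When we insert Eqs.~(\ref{OME}) and (\ref{Tfin}), the dependence on $\lambda$ cancels at every order. The result, for all odd $n$ and up to terms of order $1/n_f^2$, is
\be
\boxed{\begin{aligned}
E_{PS}^n=-3\rho_n\Big\{&\sum_{k\ge1}\frac{b^k}{k}\F_n^{(k)}(0)-\int_0^b\frac{dv}{v}\left[f_n(v)t_n(v)-p_n\right]\\
&+p_n\left[f_n(b)-1\right]+c_n\,b\,f_n(b)\Big\}.
\end{aligned}}
\label{main}
\ee
The term linear in $b$ cancels, so the series starts at two loops, as it must. For $n=1$ we have $p_1=c_1=0$. The gluon operator, which has no gauge invariant form in that case, then drops out.

\section{The spin sum rules}

We begin with general $n$. The number $c_n$ equals the moment of $(2x-1)\ln[(1-x)/x]+3-4x$, the known one-loop gluon coefficient. With $S_i=\sum_{j=1}^{n+1}j^{-i}$, the two-loop terms of Eq.~(\ref{P}) are
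\begin{align*}
P_{gq}\big|_{a^2}&=\frac{16}{3}C_FT_Fn_f\,r_n\Big(S_1-\frac53\Big),\\
P_{PS}\big|_{a^2}&=-8C_FT_Fn_f\,\frac{(n+2)(n^3+2n+1)}{n^3(n+1)^3}.
\end{align*}
They agree with Eqs.~(53) and (51) of Ref.~\cite{bmss1}, where $\Delta\gamma=-2P$. At three loops, the coefficients of the harmonic sums in $P_{PS}$ agree with the $n_f^2$ part of Eq.~(55) there.

The four-loop terms follow by further expansion. For example,
\[
P_{gq}\big|_{a^4}=\frac{256}{81}C_F(T_Fn_f)^3r_n\left[S_1^3+3S_1S_2+2S_3-5(S_1^2+S_2)-2S_1-2+12\zeta_3\right].
\]
With $\tau=T_Fn_fa$, the two lowest moments of Eq.~(\ref{main}) through four loops are
\begin{align*}
\frac{E_{PS}^1}{C_Fa}={}&\Big(\frac{11}{3}+16\zeta_3\Big)\tau-\Big(\frac{2284}{27}+\frac{256}{9}\zeta_3\Big)\tau^2\\
&+\Big(\frac{658}{81}+\frac{3616}{27}\zeta_3+\frac{1280}{3}\zeta_5\Big)\tau^3+\cdots,\\
\frac{E_{PS}^3}{C_Fa}={}&\frac{11645}{2592}\tau-\Big(\frac{682537}{43740}+\frac{1328}{405}\zeta_3\Big)\tau^2\\
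&+\Big(\frac{20235901}{233280}+\frac{3602}{405}\zeta_3+\frac{20}{9}\zeta_4\Big)\tau^3+\cdots .
\end{align*}

For the first moment the kernels can be tested at higher orders. At $n=1$, $R_G$ is the Chern--Simons current. Normalize the axial current so that the anomaly equation keeps its one-loop form. Its anomalous dimension is then $-4\tau P_{gq}$, and Eq.~(\ref{P}) gives
\[
-12C_FT_Fn_fa^2\Big[1+\frac b3-\frac{13}{4}b^2+\Big(\frac{15}{2}-8\zeta_3\Big)b^3+\cdots\Big].
\]
For the minimally subtracted current, the finite renormalization of Ref.~\cite{bk} implies $P_{NS}=-4C_Fa\,b\,f_1(b)$. Adding our $P_{PS}$ gives
\[
P_{qq}=C_Fa\,b\Big[5-\frac{13}{6}b-\frac{35}{12}b^2+\Big(\frac{81}{8}-10\zeta_3\Big)b^3+\cdots\Big].
\]
These two series agree through five loops with the leading-$n_f$ terms of Eqs.~(12) and (10) of Ref.~\cite{cc}.

We now turn to the Ellis--Jaffe sum rule. As in Refs.~\cite{kod,lrv}, we express it through the scale independent charge:
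\[
E_S^1\,\Delta_1^0(Q^2)=\hat E\,\Delta\Sigma(\infty),\qquad \hat E=1+\sum_{k\ge1}d_k\Big(\frac{\alpha_s}{\pi}\Big)^k .
\]
The factor $\hat E$ does not depend on the treatment of $\gamma_5$. Evolution from infinity to $Q^2$ adds $-\int_0^bdv\,P_{PS}(v)/v^2$ to its pure singlet part. This cancels the integral in Eq.~(\ref{main}) and leaves only the sum over $\F_1^{(k)}(0)$. Including the non-singlet series, we obtain
\be
\hat E=1-C_Fa\sum_{k\ge0}b^k\,\frac{d^k}{du^k}\Big[e^{5u/3}\mathcal B(u)\Big]_{u=0}+O(1/n_f^2),
\label{EJ}
\ee
\begin{align*}
\mathcal B(u)={}&\frac{3+u}{(1-u^2)(1-u^2/4)}\\
&+\frac4{1+u}\Big\{\frac{5-u-u^2}{(1-u)^2(2+u)^2}+\sum_{j=1}^\infty(-1)^{j+1}\Big[\frac1{(j-u)^2}+\frac1{(j+1+u)^2}\Big]\Big\}.
\end{align*}
The first line of $\mathcal B$ is the result of Broadhurst and Kataev \cite{bk} for the Bjorken sum rule. The second line is $9uM_1(u)$.

The sum over $j$ equals $(1+u)^{-2}+3\zeta_3u+\frac{15}{2}\zeta_5u^3+O(u^5)$. Hence
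\begin{align*}
\mathcal B={}&12+12(\zeta_3-1)u+\Big(\frac{71}{2}-12\zeta_3\Big)u^2+\Big(12\zeta_3+30\zeta_5-\frac{157}{4}\Big)u^3\\
&+\Big(\frac{147}{2}-12\zeta_3-30\zeta_5\Big)u^4+\cdots .
\end{align*}
For $C_F=4/3$ and $T_F=1/2$, the leading terms at large $n_f$ are
\[
d_1=-4,\qquad d_2=\Big(\frac49+\frac23\zeta_3\Big)n_f,\qquad d_3=-\Big(\frac{193}{324}+\frac4{27}\zeta_3\Big)n_f^2 .
\]
They coincide with the large-$n_f$ limit of Eq.~(19) of Ref.~\cite{lrv}. No two- or three-loop result entered our pure singlet calculation, and $d_2$ and $d_3$ involve $\Phi_1$ at all virtualities. The agreement therefore tests the whole derivation at $n=1$. The next two coefficients are
\begin{align}
d_4&=\Big(\frac{1351}{11664}+\frac{13}{162}\zeta_3+\frac5{18}\zeta_5\Big)n_f^3+O(n_f^2),\\
d_5&=-\Big(\frac{4211}{13122}+\frac8{2187}\zeta_3+\frac{10}{81}\zeta_5\Big)n_f^4+O(n_f^3).
\end{align}
Numerically the leading terms are $0.5003\,n_f^3$ and $-0.4533\,n_f^4$.

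Equation (\ref{EJ}) also shows all the Borel singularities at this order. The non-singlet part has four simple poles. The pure singlet part has a double pole at every integer $u\ge1$ and $u\le-2$, and a simple pole at $u=-1$. Near $u=1$ we have $\mathcal B\simeq\frac83(1-u)^{-2}$. The derivative in Eq.~(\ref{EJ}) therefore grows as $\frac83e^{5/3}(k+1)!$, faster by a factor of order $k$ than in the Bjorken sum rule. The pole at $u=1$ corresponds to $1/Q^2$ corrections of the kind studied in Refs.~\cite{smms,smye}.

\section{Concluding Remarks}

We have obtained the pure singlet coefficient function of $g_1$ and the kernels $P_{PS}$ and $P_{gq}$ at order $1/n_f$, for all odd moments and all loop orders. Together with the known non-singlet series, this completes the singlet quark coefficient at that order.

Our result is not the complete four-loop correction. Terms with fewer powers of $n_f$ require radiative corrections to the box and the exchange of more than two gluons. They are not small in nature: $d_1$ is $-1/3$ for three flavors and $-4$ at large $n_f$. The large-order behavior also differs for three flavors, since it depends on the ratio of a twist-4 anomalous dimension to the full $\beta_0$ \cite{cp}. The coefficients found here are thus exact parts of the full result, which a future four-loop calculation must reproduce, but they are not estimates of it.

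Two extensions remain open. The gluon coefficient at order $1/n_f$ requires the box with an internal dressed gluon. The contribution of a heavy quark requires the massive version of Eq.~(\ref{ImAB}), to which the projection of Sec.~3.3 applies unchanged.

\begin{thebibliography}{99}
\bibitem{emc} J. Ashman et al., Phys. Lett. B206 (1988) 364.
\bibitem{kod} J. Kodaira, \emph{Perturbative QCD and Nucleon Structure Functions}, HUPD-9504 (1995).
\bibitem{kod80} J. Kodaira, Nucl. Phys. B165 (1980) 129.
\bibitem{lar94} S.A. Larin, Phys. Lett. B334 (1994) 192.
\bibitem{lrv} S.A. Larin, T. van Ritbergen and J.A.M. Vermaseren, Phys. Lett. B404 (1997) 153, hep-ph/9702435.
\bibitem{bck} P.A. Baikov, K.G. Chetyrkin and J.H. K\"uhn, Phys. Rev. Lett. 104 (2010) 132004.
\bibitem{cc} L. Chen and M. Czakon, arXiv:2201.01797.
\bibitem{mvv} S. Moch, J.A.M. Vermaseren and A. Vogt, Nucl. Phys. B889 (2014) 351.
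\bibitem{bmss1} J. Bl\"umlein, P. Marquard, C. Schneider and K. Sch\"onwald, JHEP 01 (2022) 193, arXiv:2111.12401.
\bibitem{bmss2} J. Bl\"umlein, P. Marquard, C. Schneider and K. Sch\"onwald, JHEP 11 (2022) 156, arXiv:2208.14325.
\bibitem{bk} D.J. Broadhurst and A.L. Kataev, Phys. Lett. B315 (1993) 179.
\bibitem{ns} M. Meyer-Hermann et al., hep-ph/9605229; M. Dasgupta and B.R. Webber, hep-ph/9604388.
\bibitem{gra} J.A. Gracey, Nucl. Phys. B480 (1996) 73, hep-ph/9609301.
\bibitem{bg} J.F. Bennett and J.A. Gracey, hep-ph/9803446.
\bibitem{smms} E. Stein, M. Maul, L. Mankiewicz and A. Sch\"afer, hep-ph/9803342.
\bibitem{smye} G.E. Smye, hep-ph/9810292.
\bibitem{bgms} V.M. Budnev, I.F. Ginzburg, G.V. Meledin and V.G. Serbo, Phys. Rep. 15 (1975) 181.
\bibitem{bsu} H. Baba, K. Sasaki and T. Uematsu, hep-ph/0202142; hep-ph/0307136.
\bibitem{lar93} S.A. Larin, Phys. Lett. B303 (1993) 113.
\bibitem{ar} M.A. Ahmed and G.G. Ross, Nucl. Phys. B111 (1976) 441.
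\bibitem{pp} A. Palanques-Mestre and P. Pascual, Commun. Math. Phys. 95 (1984) 277.
\bibitem{nacht} S. Wandzura, Nucl. Phys. B122 (1977) 412; S. Matsuda and T. Uematsu, Nucl. Phys. B168 (1980) 181.
\bibitem{ccm} R.D. Carlitz, J.C. Collins and A.H. Mueller, Phys. Lett. B214 (1988) 229.
\bibitem{cp} F. Campanario and A. Pineda, hep-ph/0508217.
\end{thebibliography}

\end{document}
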